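\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{On the origin of the ray in the Dirichlet spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional Dirichlet spectrum contains a half-line, whose origin $\mu$ is unknown. Ivanov showed more than forty years ago that $\mu\le 18.4852\dots$, and the best bound so far is $\mu\le 18.4809\dots$. We prove that $\mu\le 8+4\sqrt2=13.6568\dots$.

The main step is an intersection theorem for a Cantor set of continued fractions whose thickness is less than $1$. Its proof needs no computer search.
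\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Dirichlet spectrum and cuts}

For $x\in\RR\backslash\QQ$ and $T\ge1$, Dirichlet's theorem provides an integer $1\le q\le T$ with $\|qx\|<1/T$, where $\|\cdot\|$ is the distance to the nearest integer. The extent to which this can be improved for a fixed $x$ is measured by
$$
D(x)=\limsup_{T\to\infty}\;T\min_{1\le q\le T}\|qx\|.
$$
In terms of the continued fraction $x=[x_0;x_1,x_2,\dots]$ one has $D(x)=d(x)/(1+d(x))$, where
\begin{equation}\label{defd}
d(x)=\limsup_{n\to\infty}\;[x_n;x_{n-1},\dots,x_1]\cdot[x_{n+1};x_{n+2},\dots].
\end{equation}
We call the position between $x_n$ and $x_{n+1}$ a \emph{cut}, and the product in \eqref{defd} its \emph{value}. The \emph{Dirichlet spectrum} is
$$
\cD=\{d(x)<\infty\mid x\in\RR\backslash\QQ\}.
$$
It plays for uniform approximation the role that the Lagrange spectrum \cite{CF} plays for asymptotic approximation.

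\subsection{Statement of the main result}

Hall \cite{Hall} proved that the Lagrange spectrum contains a half-line, and Freiman later found its origin (see \cite[Chapter 4]{CF}). The corresponding problem for $\cD$ is to find
$$
\mu=\inf\{R\mid [R,\infty)\subset\cD\}.
$$
Divi\v{s} and Nov\'ak \cite{DN} proved that $\mu\le12+8\sqrt2=23.31\dots$, and Ivanov \cite{Iv} proved that
\begin{equation}\label{ivanov}
\mu\le10+6\sqrt2=18.4852\dots.
\end{equation}
This remained the record until 2026, when Peng, Wang and Wang obtained $18.4811\dots$ (as reported in \cite{Lav}) and Lavrov \cite{Lav} obtained $18.4809\dots$. Lavrov also found a gap of $\cD$ which shows that $\mu\ge5.9596\dots$. Our main result is

\begin{Thm}\label{mainthm}
The Dirichlet spectrum contains $[8+4\sqrt2,\infty)$. In particular $\mu\le13.6568\dots$, and $D(x)$ takes every value in $\big[\frac{40+4\sqrt2}{49},1\big]$.
\end{Thm}

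We do not determine $\mu$ exactly, and we do not improve its lower bound.

To show that $t\in\cD$, one writes $t$ as the value of a cut, choosing the digits on both sides so that no other cut has a larger value. This amounts to intersecting two Cantor sets. The usual tool is the gap lemma of Hall \cite{Hall} and Newhouse \cite{New}, which requires the product of the two thicknesses to be at least $1$. The thick set used in \cite{Lav} allows a digit $3$ next to a digit $4$, and these cuts are responsible for the bound $18.48\dots$.

We forbid the words $34$, $43$, $44$, and also $33$. Consider the alphabet of words
$$
\cA=\{1,\ 2,\ 31,\ 32,\ 41,\ 42\},
$$
and let $K$ be the compact set of numbers $[c_0;c_1,c_2,\dots]$ whose digit sequence is a concatenation of elements of $\cA$. Put
$$
m=[1;3,1,3,\dots]=\tfrac{3+\sqrt{21}}6,\qquad M=[3;1,3,1,\dots]=\tfrac{3+\sqrt{21}}2 .
$$
A \emph{chart} is a map of the form
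$$
f(\alpha)=c+\frac{s}{\alpha+\eta},\qquad c\in\RR,\quad s\neq0,\quad \tfrac13\le\eta\le\tfrac9{10}.
$$

\begin{Thm}\label{gapthm}
Let $f,g$ be charts. If the intervals $f([m,M])$ and $g([m,M])$ intersect and the ratio of their lengths lies in $[\frac14,4]$, then $f(K)\cap g(K)\neq\varnothing$.
\end{Thm}

\begin{Rmk}
The thickness of $K$ is less than $1$, because the convex hull of $K\cap[4,5]$ is shorter than the gap preceding it. Intervals in sums of continued fraction sets of thickness less than $1$ go back to Freiman and Schecker {\rm(\cite{Sch}, \cite[Chapter 4]{CF})}, who treated the digits $1,2,3$. Leaving these digits unrestricted would not be enough here, since it allows cuts of value $M^2=14.37\dots$.
\end{Rmk}

The proof of Theorem \ref{gapthm} runs the subdivision argument of Hall and Newhouse using only the words $1,2,31,32$. The argument can get stuck, but only in seven configurations. The words $41$ and $42$ are kept in reserve. They give points of $K$ outside the interval being subdivided, and these resolve five of the configurations. The other two are excluded by an extremal choice.

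Section \ref{sec2} describes the subdivision and collects the numerical estimates. Both theorems are proved in Section \ref{sec3}, and Section \ref{sec4} discusses what remains open.

\section{Preliminaries}\label{sec2}

\subsection{Blocks and gaps}

For a word $w=c_1\dots c_n$ and a M\"obius map $f$, let $f_w(\alpha)=f([c_1;c_2,\dots,c_n,\alpha])$. If $f(\alpha)=c+s/(\alpha+\eta)$ with $\eta>0$ and $k$ is a digit, then $f_k$ has the same form, with
\begin{equation}\label{eta}
\eta(f_k)=\frac1{k+\eta(f)}.
\end{equation}
Let $\cA^*$ be the set of finite concatenations of elements of $\cA$, including the empty word. If $f$ is a chart and $w\in\cA^*$, then $f_w$ is a chart by \eqref{eta}, and $f_w(K)\subset f(K)$. Note also that $\eta(f_2)\le\frac37$.

\begin{Def}
Let $\kappa=[3;2,m]$. The \emph{blocks} of a chart $f$ are the closed intervals
$$
I(f)=f([m,M]),\qquad I'(f)=f([m+1,M]),\qquad I''(f)=f([\kappa,M]).
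$$
The block $I(f)$ is called \emph{full}. A \emph{block over $f$} is a block of $f_w$ for some $w\in\cA^*$, and $w$ is its \emph{label}.
\end{Def}

Since $M\in K$, every block over $f$ meets $f(K)$. From $m=1+1/M$ and $M=3+1/m$ we see that each block is the disjoint union of two blocks, its \emph{children}, and an open interval between them, its \emph{gap}:
\begin{align*}
I(f)&=I(f_1)\cup\text{gap}\cup I'(f),\\
I'(f)&=I(f_2)\cup\text{gap}\cup I''(f),\\
I''(f)&=I(f_{32})\cup\text{gap}\cup I(f_{31}).
\end{align*}
These three gaps have $f_1(m)$, $f_2(m)$ and $f_{31}(m)$, respectively, as an endpoint. We write $\gamma(X)$ for the length of the gap of a block $X$. The \emph{descendants} of $X$ are $X$, its children, their children, and so on. Passing to a descendant never adds a digit $4$ to the label.

\subsection{Estimates}

The \emph{normal coordinate} of a chart $f$ is the affine coordinate on $\RR$ in which $f(\kappa)=-1$ and $f(M)=0$. In this coordinate, $f(\alpha)$ is the point
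\begin{equation}\label{normal}
y(\alpha)=\frac{\alpha-M}{M-\kappa}\cdot\frac{\kappa+\eta}{\alpha+\eta}.
\end{equation}
Table \ref{table} lists the values we need, with error less than $10^{-4}$. Throughout, we write
$$
I(f_{42})=[p,p'],\qquad I(f_{41})=[q,q']
$$
in the normal coordinate.

\begin{table}[h]
\centering\scriptsize
\begin{tabular}{c|c|c|c|c}
$w$ & range of $\alpha$ & $\eta=1/3$ & $\eta=3/7$ & $\eta=9/10$\\ \hline
$1$ & $1.263763,\ 1.791288$ & $-13.4915,\ -8.0250$ & $-13.0607,\ -7.8788$ & $-11.4868,\ -7.3078$\\
$2$ & $2.263763,\ 2.791288$ & $-5.0141,\ -2.7283$ & $-4.9615,\ -2.7159$ & $-4.7479,\ -2.6640$\\
$32$ & $3.358258,\ 3.441742$ & $-1,\ -0.7894$ & $-1,\ -0.7898$ & $-1,\ -0.7917$\\
$31$ & $3.558258,\ 3.791288$ & $-0.5105,\ 0$ & $-0.5111,\ 0$ & $-0.5140,\ 0$\\
$42$ & $4.358258,\ 4.441742$ & $1.0302,\ 1.1613$ & $1.0358,\ 1.1679$ & $1.0603,\ 1.1974$\\
$41$ & $4.558258,\ 4.791288$ & $1.3367,\ 1.6635$ & $1.3450,\ 1.6753$ & $1.3818,\ 1.7278$\\
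$411$ & $4.558258,\ 4.641742$ & $1.3367,\ 1.4573$ & $1.3450,\ 1.4668$ & $1.3818,\ 1.5091$
\end{tabular}
\medskip
\caption{Endpoints of $I(f_w)$ in the normal coordinate of $f$.}\label{table}
\end{table}

\begin{Lemma}\label{est}
Let $f$ be a chart. In its normal coordinate, each endpoint in Table {\rm\ref{table}} lies between its values for $\eta=1/3$ and $\eta=9/10$, and the following hold.
\begin{enumerate}
\item We have
\begin{align*}
|I(f)|&\in[11.486,13.492], & |I(f_1)|&\in[4.17,5.47], & |I(f_2)|&\in[2.083,2.286],\\
|I(f_{32})|&\ge0.208, & |I(f_{31})|&\in[0.51,0.52], & |I(f_{42})|&\in[0.13,0.14],\\
|I(f_{41})|&\in[0.326,0.347], & |I(f_{411})|&\in[0.12,0.128], & q-p'&\le0.185,\\
\gamma(I(f))&\in[2.55,3.02], & \gamma(I'(f))&\in[1.66,1.729], & \gamma(I''(f))&\le0.282.
\end{align*}
\item If $B$ is a child of a block $X$ of $f$, the ratio $\tau(B)=|B|/\gamma(X)$ has the following bounds:
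$$
\begin{array}{c|cccccc}
B& I''(f)&I(f_{32})&I(f_2)&I(f_1)&I'(f)&I(f_{31})\\ \hline
\text{lower}&0.578&0.75&1.25&1.632&1.66&1.83\\
\text{upper}&0.61&0.76&1.33&1.82&1.86&1.86
\end{array}
$$
\item We have $p\le0.62\,q'$, $p\le0.771\,q$, $|I(f_{411})|\ge0.09\,q$, and
$$
\frac{|I(f_1)|}{|I(f)|}\in[0.363,0.406],\quad
\frac{|I(f_2)|}{\gamma(I(f))}\in[0.75,0.82],\quad
\frac{|I'(f)|-|I''(f)|}{\gamma(I(f))}\le1.47.
$$
\item We have $\gamma(I(f))\le0.224\,|I(f)|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For fixed $\alpha$, the right side of \eqref{normal} is monotone in $\eta$. Moreover
$$
y(\beta)-y(\alpha)=\frac{\beta-\alpha}{M-\kappa}\cdot\frac{\kappa+\eta}{\alpha+\eta}\cdot\frac{M+\eta}{\beta+\eta}.
$$
This is monotone in $\eta$ when $\alpha<\beta\le\kappa$ or $M\le\alpha<\beta$, so (1) follows from the table. By the same formula, the ratio of the lengths of two intervals with a common endpoint is a M\"obius function of $\eta$, hence monotone. All the ratios in (2) and (3) are of this kind, so it suffices to read them in the two extreme columns. Finally,
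$$
\frac{\gamma(I(f))}{|I(f)|}=\frac{m+3-M}{M-m}\cdot\frac{(m+\eta)(M+\eta)}{(M-2+\eta)(m+1+\eta)}
\le0.18694\Big(1+\frac{\eta+0.7363}{\eta^2+4.055\eta+4.055}\Big).
$$
The last fraction is less than $0.198$, because $0.198(\eta^2+4.055\eta+4.055)-\eta-0.7363$ has negative discriminant. This proves (4).
\end{proof}

By Lemma \ref{est}(2), every block $X$ and every child $B$ of $X$ satisfy
\begin{equation}\label{general}
2.8\,\gamma(X)\le|X|\le5\,\gamma(X),\qquad |B|\ge0.578\,\gamma(X),\qquad \gamma(B)\le\tfrac23\gamma(X).
\end{equation}

\subsection{Linked blocks}

\begin{Def}
Two blocks $X,Y$ are \emph{linked} if $X\cap Y\ne\varnothing$, $|X|\ge\gamma(Y)$ and $|Y|\ge\gamma(X)$.
\end{Def}

By Lemma \ref{est}(4), two full blocks that intersect are linked as soon as the longer is at most $4.46$ times as long as the shorter. We will use this without further comment.

\begin{Lemma}\label{descent}
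Let $P,X$ be intersecting blocks with $|X|\ge\gamma(P)$. Then $P$ is linked to a descendant of $X$, or $P$ lies in the gap of a descendant of $X$.
\end{Lemma}

\begin{proof}
If $\gamma(X)\le|P|$, the two blocks are linked. If $\gamma(X)>|P|$ and $P$ does not lie in the gap of $X$, then $P$ meets a child $B$, and $|B|>0.578|P|>\gamma(P)$. Replace $X$ by $B$ and repeat. The process stops by the last inequality in \eqref{general}.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{gapthm}}\label{sec3}

We first show that a full block lying a little beyond the end of $I(F)$ gives rise to a linked pair with an additional digit $4$. Theorem \ref{gapthm} follows by applying this to a linked pair with as many digits $4$ as possible. Four choices of the central digits then yield Theorem \ref{mainthm}.

\subsection{Using the digit $4$}

\begin{Lemma}\label{four}
Let $F,h$ be charts. Suppose that, in the normal coordinate of $F$,
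$$
h(m)=v,\qquad h(M)=v+\ell,\qquad 0\le v\le1.66,\qquad 1.25\le\ell\le4.3.
$$
Suppose also that $v+\ell\ge q$ or $\eta(h)\le\frac37$, where $I(F_{41})=[q,q']$. Then one of $I(F_{41})$, $I(F_{42})$, $I(F_{411})$ is linked to a block over $h$.
\end{Lemma}

\begin{proof}
Write $I(F_{42})=[p,p']$. Recall that $q<1.382$ and $q'>1.663$.

\emph{Case 1: $v+\ell\ge q$.} Then $I(F_{41})$ meets $I(h)$. By Lemma \ref{descent}, we may assume that it lies in the gap $U$ of a descendant of $I(h)$, so that $|U|>0.326$. From left to right, $I(h)$ consists of
$$
I'(h_1),\quad U_1,\quad I(h_{11}),\quad U_2,\quad I(h_2),\quad U_3,\quad I''(h),
$$
where $U_1,U_2,U_3$ are the gaps of $I(h_1)$, $I(h)$, $I'(h)$. Every chart $f$ satisfies $\gamma(I'(f))\le0.151|I(f)|$, by Lemma \ref{est}(1). Together with the rest of that lemma, this shows that the four blocks in the list have gaps of length at most $0.151\cdot0.406\,\ell<0.27$. The same holds for their descendants, so $U\in\{U_1,U_2,U_3\}$. Let $e<q$ be the left endpoint of $U$.
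\begin{itemize}
\item If $U=U_3$, then $\ell>0.326/0.151>2.15$, and $e\ge(1-\frac{2.729}{11.486})\ell>1.6$. This is impossible.
\item If $U=U_2$, put $P=I(h_{11})$. We have $e\ge|I(h_1)|\ge1.632|U|$ and $e+|U|>q'$, so
$$
e>\tfrac{1.632}{2.632}\,q'>0.62\,q'\ge p.
$$
Also $|P|\ge0.363\cdot1.632\cdot0.326>0.19$ and $|P|\le0.406\,e<0.57$.
\item If $U=U_1$, put $P=I(h_{12})$. We have $|U|\le0.224\cdot0.406\,\ell<0.4$, so $e>q'-0.4>p$. Since $0.75|U|\le|P|\le0.82|U|$, again $0.19<|P|<0.57$.
\end{itemize}
In the last two cases $P$ has right endpoint $e>p$, and its left endpoint is less than $q-0.19<p'$. Thus $P$ meets $I(F_{42})$. These blocks are linked because $0.57<4.46\cdot0.13$.

\emph{Case 2: $\lambda:=v+\ell<q$.} Now $\frac13\le\eta(h)\le\frac37$. Divide the corresponding columns of Table \ref{table} by the length of the full block. The resulting ratios are monotone in $\eta$, as in the proof of Lemma \ref{est}, and we obtain
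$$
I(h_2)\supset[\lambda-0.371\ell,\ \lambda-0.208\ell],\qquad
I(h_{41})\supset[\lambda+0.103\ell,\ \lambda+0.123\ell].
$$
Since $1.25\le\ell\le\lambda<1.382$, Lemma \ref{est}(1) gives $|I(h_2)|\in[0.19,0.28]$ and $|I(h_{41})|\in[0.03,0.043]$.

If $\lambda\ge0.98q$, then
$$
\lambda-0.208\ell\ge0.792\lambda>0.771q\ge p,\qquad \lambda-0.371\ell<1<p'.
$$
So $I(h_2)$ meets $I(F_{42})$, and they are linked. If $\lambda<0.98q$, then
$$
\lambda+0.103\ell\le1.103\lambda<1.09q,\qquad \lambda+0.123\ell\ge1.123\cdot1.25>q.
$$
So $I(h_{41})$ meets $I(F_{411})\supset[q,1.09q]$. They are linked because $0.128<4.46\cdot0.03$.
\end{proof}

\subsection{The intersection theorem}

\begin{proof}[Proof of Theorem \ref{gapthm}]
Suppose that $f(K)$ and $g(K)$ are disjoint, and let $\delta>0$ be their distance. By a \emph{linked pair} we mean two linked blocks, one over $f$ and one over $g$, taken with their labels. The pair $(I(f),I(g))$ is one. Each linked pair $(X,Y)$ has $|X|+|Y|\ge\delta$, so both lengths are at least $\delta/6$ by \eqref{general}. Lengths tend to $0$ as labels grow, so there are only finitely many linked pairs.

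\smallskip
\emph{Step 1: two extremal choices.} Choose a linked pair of full blocks $(I(f_u),I(g_{u'}))$ for which the total length of the words $u,u'$ is maximal. Replacing $f,g$ by $f_u,g_{u'}$, we may assume that
\begin{equation}\label{only}
(I(f),I(g))\text{ is the only linked pair of full blocks.}
\end{equation}
Next consider the linked pairs whose two labels contain, in total, the largest number of digits $4$. Among them choose $(X,Y)$ with $|X|+|Y|$ minimal. Let $F$ and $H$ be the charts of which $X$ and $Y$ are blocks, and let $G$ and $V$ be the gaps of $X$ and $Y$.

\smallskip
\emph{Step 2: the position of $X$ and $Y$.} Since $|Y|\ge|G|$, the closed interval $Y$ is not contained in $G$, so it meets a child of $X$. Every such child $B$ satisfies $|B|<|V|$, as otherwise $(B,Y)$ would be linked, contrary to minimality. In the same way, $X$ meets a child of $Y$, and every such child $B'$ satisfies $|B'|<|G|$.

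For any such $B$ and $B'$ we have $|B|\ge0.578|G|>0.578|B'|>\gamma(B')$, and similarly $|B'|>\gamma(B)$. By minimality they are disjoint. Hence no child of $X$ meets a child of $Y$. Fixing $B$ and $B'$, we conclude that
\begin{equation}\label{stuck}
B\subset V,\qquad B'\subset G.
\end{equation}
In particular $\tau(B)\tau(B')<1$. Also, $B'$ lies on the same side of $B$ as $G$, and the other child of $Y$ lies on the opposite side.

By Lemma \ref{est}(2), after possibly exchanging $X$ and $Y$, one of the following seven configurations occurs:
\begin{align*}
B&=I''(F), & B'&\in\{I''(H),\ I(H_{32}),\ I'(H),\ I(H_1),\ I(H_2)\};\\
B&=I(F_{32}), & B'&\in\{I(H_{32}),\ I(H_2)\}.
\end{align*}
In the two symmetric configurations we may also assume that $|I''(H)|\le|I''(F)|$. From now on we use the normal coordinate of $F$. When $B=I''(F)=[-1,0]$, the gap $G$ lies to the left of $B$, and we denote by $v$ the right endpoint of $V$. In that case \eqref{stuck} gives
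\begin{equation}\label{V}
0<v<|V|-1,\qquad |V|<1.729/\tau(B').
\end{equation}

\smallskip
\emph{Step 3: five configurations produce an additional digit $4$.}
\begin{itemize}
\item Let $B=I''(F)$ and let $B'$ be $I''(H)$, $I(H_{32})$ or $I'(H)$. The other child of $Y$ is $I(h)$, where $h$ is $H_2$, $H_{31}$ or $H_1$, respectively. It has $h(m)=v$ as its left endpoint. In the first case $|V|\le1.729|I''(H)|\le1.729$, and in the other two $|V|<2.31$ by \eqref{V}. So $v<1.31$, and $\ell=|I(h)|$ satisfies
$$
1.25<\ell\le1.86\cdot2.31<4.3.
$$
In the first case $\eta(h)\le\frac37$, and in the other two $\ell>1.632>q$. Lemma \ref{four} applies.

\item Let $B=I(F_{32})$ and $B'=I(H_{32})$, and put $r=|I''(H)|\le1$. From $B\subset V$ we get $0.208<0.282r$, so $r>0.73$. The block $B'$ lies to the right of $B$, and its right endpoint belongs to $G\subset(-0.792,-0.51)$. To its right come the gap of $I'(H)$ and then $I(H_2)$. Therefore $h=H_2$ satisfies
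$$
0<-0.792+1.66r<h(m)<-0.51+1.729r<1.22
$$
and $1.5<h(M)-h(m)\le2.286$. Lemma \ref{four} applies.

\item Let $B=I''(F)$ and $B'=I(H_1)$. By \eqref{V}, $1<|V|<1.06$ and $v<0.06$. The block $I'(H)$ has left endpoint $v$, and $I''(H)$ is its right child. By Lemma \ref{est}, the left endpoint of $I''(H)$ is at most $v+1.47|V|<1.62<q'$, and its right endpoint is at least $1.66|V|>q$. So $I''(H)$ meets $I(F_{41})$. Both lengths lie in $[0.32,0.42]$, so these blocks are linked by \eqref{general}.
\end{itemize}
Each time we have found a linked pair whose labels extend those of $X$ and $Y$ and contain more digits $4$. This contradicts the choice of $(X,Y)$.

\smallskip
\emph{Step 4: the two configurations with $B'=I(H_2)$.} Put $L=|I(H)|$. By Lemma \ref{est}(1) and \eqref{stuck},
$$
6.6\,|B|<\tfrac{11.486}{1.729}|V|\le L\le\tfrac{13.492}{2.083}|B'|<6.48\,|G|.
$$
The block $I(H)$ contains $B$. On the side of $G$ it extends beyond $V$, and hence beyond $B$, by at least $(1-\frac{2.729}{11.486})L>0.762L$.
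\begin{itemize}
\item Let $B=I''(F)$. Then $6.6<L<11.3$ and $I(H)\supset[-1-0.762L,0]$. If $L\le9.29$, then $I(H)$ meets $I(F_2)$ and is linked to it, because $9.29<4.46\cdot2.083$. If $L>9.29$, then $1+0.762L>8.07$, so $I(H)$ meets $I(F_1)$ and is linked to it.
\item Let $B=I(F_{32})$. Then $1.37<L<1.83$, so $0.762L>|G|$. Hence $I(H)$ meets $I(F_{31})$ and is linked to it.
\end{itemize}
Both cases contradict \eqref{only}. All seven configurations are therefore impossible, and $f(K)\cap g(K)\neq\varnothing$.
\end{proof}

\subsection{From intersections to the spectrum}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Ivanov's bound \eqref{ivanov}, it suffices to treat $8+4\sqrt2\le t\le18.5$. Choose digits $a_0,a_1,b_0,b_1$ from the table below. In it, $A$ and $C$ are the images of $[m,M]$ under $\alpha\mapsto[a_0;a_1,\alpha]$ and $\beta\mapsto[b_0;b_1,\beta]$, and $t/C=\{t/z\mid z\in C\}$.
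$$
\begin{array}{c|c|c|c|c}
t& (a_0,a_1)&(b_0,b_1)& A\cdot C\text{ contains}& |t/C|\,/\,|A|\text{ lies in}\\ \hline
{[8+4\sqrt2,\ 14.3]}&(3,1)&(3,1)&[12.67,14.37]&[1.01,1.07]\\
{[14.3,\ 16]}&(2,1)&(5,1)&[14.22,16.16]&[0.44,0.50]\\
{[16,\ 16.8]}&(3,1)&(4,2)&[15.51,16.83]&[0.29,0.32]\\
{[16.8,\ 18.5]}&(2,1)&(6,1)&[16.78,18.95]&[0.37,0.42]
\end{array}
$$
Put $c=9-a_0$ and define
$$
f(\alpha)=\frac1{c+[a_0;a_1,\alpha]},\qquad g(\beta)=\frac1{c+t/[b_0;b_1,\beta]}.
$$
By \eqref{eta}, these maps have $\eta(f)=[0;a_1,9]$ and $\eta(g)=[0;b_1,b_0+t/c]$. Since $1<b_0+t/c<9$ in every row, both are charts.

The intervals $A$ and $t/C$ intersect, because $t\in A\cdot C$. Their union has length less than $\frac12$, and $c+z>9$ on it. Hence the map $z\mapsto1/(c+z)$ changes the ratio of their lengths by a factor at most $(9.5/9)^2<1.12$. So Theorem \ref{gapthm} applies and gives
$$
t=[a_0;a_1,a_2,\dots]\cdot[b_0;b_1,b_2,\dots],
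$$
where $a_2a_3\dots$ and $b_2b_3\dots$ are concatenations of elements of $\cA$.

We finish with the usual gluing. Let $S_n=a_n\dots a_1a_0b_0b_1\dots b_n$ and
$$
x=[0;S_2,1,S_3,1,S_4,1,\dots].
$$
The values of the central cuts of the words $S_n$ tend to $t$. It remains to show that the values of the other cuts have upper limit at most $t$. For this we may extend the expansion of $x$ to the left by digits $1$, which changes the value of the $j$-th cut by $o(1)$.

In the first row of the table all digits are at most $4$. A continued fraction with these digits that starts with $k$ is at most $[k;1,4,1,4,\dots]=k+2\sqrt2-2$. At a non-central cut, one of the two adjacent digits is at most $2$, so its value is at most
$$
2\sqrt2\,(2+2\sqrt2)=8+4\sqrt2\le t.
$$
In the other rows all digits are at most $6$, and a continued fraction that starts with $k$ is less than $k+\frac78$. At a non-central cut, either one adjacent digit is at most $2$ and the other at most $4$, or one of them is $1$. Its value is therefore less than
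$$
\max\left\{\tfrac{23}8\cdot\tfrac{39}8,\ \tfrac{15}8\cdot\tfrac{55}8\right\}<14.02<t.
$$
Thus $d(x)=t$. The statement about $D$ follows from $D=d/(1+d)$, the value $1$ being taken when the digits are unbounded.
\end{proof}

\section{Related Questions}\label{sec4}

Together with \cite{Lav}, Theorem \ref{mainthm} gives $5.9596\ldots\le\mu\le13.6568\dots$.

The constant $8+4\sqrt2$ comes from cuts between a digit $2$ and a digit $4$. If these are forbidden as well, the largest remaining cuts lie between a $2$ and a $3$ and have value at most $8+2\sqrt2=10.82\dots$. Our proof does not reach this constant, since Lemma \ref{four} uses the word $42$ and must also be available after a digit $2$. Is there a version of Theorem \ref{gapthm} for this smaller set, in which the two intervals are required to overlap by a definite amount? Is $\mu$ the right endpoint of a gap of $\cD$, as happens for the Lagrange spectrum? If so, is it an algebraic number?

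\end{document}
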